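\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=24mm]{geometry}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eq}{\approx}
\newcommand{\ab}{\trianglerighteq}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\title[A two-identity criterion for finite semirings]{Finite Bases for Finite Semirings:\\ A Two-Identity Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give two identities, tested in the local monoids of a finite semiring
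with commutative addition, whose joint failure makes the semiring strongly
nonfinitely based. For commutative semirings with $0$ and $1$, and for
commutative additively idempotent semirings with $1$, the converse holds in
every order: a semiring satisfying either identity embeds in a finitely based
finite semiring. This determines the strongly nonfinitely based members of
both classes. The same test decides the finite basis property itself for all
semirings of order at most four and for all finite totally ordered
commutative monoids.
\end{abstract}
\maketitle
\begingroup\small\tableofcontents\endgroup

\section{Introduction}
A finite semiring $A$ is \emph{strongly nonfinitely based} if no finite
semiring $B$ with $A\in\Var(B)$ has a finite identity basis. Here a semiring
is an algebra $(A,+,\cdot)$ with two associative operations, where addition is
commutative and multiplication distributes over it on both sides. Constants
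are never part of the signature, even when a zero or an identity element
exists. The word \emph{commutative} refers to multiplication, and an
\emph{ai-semiring} is one with idempotent addition.

The smallest nonfinitely based semiring is the three-element algebra $S_7$
\cite{JRZ}. Wang, Wang, Yin and Wu \cite[Theorem 1.1]{Four} proved that exactly
57 of the 2341 four-element semirings are nonfinitely based, and asked for an
intrinsic description of their classification. At order five, the
ai-semirings \cite{Five} and the semirings with $0$ and $1$ \cite{Unital} have
since been classified. For arbitrary order, $S_7$ is known to be strongly
nonfinitely based \cite{WYW,YS}. Yue and Shao \cite{YS} prove the same for every
finite ai-semiring whose variety contains the subvariety $\mathcal N$ of
$\Var(S_7)$ defined by $x^2y\eq x^2$. In the other direction, several
individual nonfinitely based semirings have been placed in finitely based,
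finitely generated varieties \cite{SRG,JR,MY}. We obtain a condition that is
both necessary and sufficient, with no bound on the order and without
assuming idempotent addition.

Call $m\geq1$ an \emph{exponent} of a finite semiring $A$ if $A$ satisfies
$2mx\eq mx$ and $x^{2m}\eq x^m$. Exponents exist, and the elements $ma$ and
$a^m$ do not depend on the one chosen. A multiplicative idempotent $e$ is
\emph{anchored} if $e+o=e$ for some $o\in A$. This is automatic when addition
is idempotent or has a neutral element. Consider the conditions
\begin{align}
 mx+me&=mx, \tag{I}\label{I}\\
 x+my+my^mxy^m&=x+my. \tag{II}\label{II}
\end{align}
We say that $A$ has \emph{type I} if \eqref{I} holds for all anchored $e$ and
all $x\in eAe$, and \emph{type II} if \eqref{II} holds for all anchored $e$ and
all $x,y\in eAe$. It is \emph{tame} if it has at least one of the two types.
If $A$ has an anchored identity element, only $e=1$ needs to be tested.

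\begin{theorem}[Two-identity criterion]\label{thm:main}
Let $A$ be a finite semiring.
\begin{enumerate}
\item If $A$ is not tame, then it is strongly nonfinitely based.
\item Suppose that $A$ is commutative and has an anchored identity element.
If $A$ is tame, then it embeds in a finitely based finite commutative semiring.
Hence $A$ is strongly nonfinitely based if and only if it is not tame.
\item Suppose that $|A|\leq4$, or that $A$ is a commutative ai-semiring with
identity whose additive order is a chain. Then $A$ is finitely based if and
only if it is tame.
\end{enumerate}
\end{theorem}

By a semiring with $0$ and $1$ we mean one with a multiplicative identity
and an additive identity that is multiplicatively absorbing. In this case
\eqref{I} forces $m1=0$, which implies \eqref{II}. One identity is then enough.

\begin{corollary}\label{cor:classical}
A finite commutative semiring with $0$ and $1$, of exponent $m$, is strongly
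nonfinitely based if and only if it fails $x+my+mxy^m\eq x+my$.
\end{corollary}

Part (ii) is the main result. We multiply $A$ by a finite ring and by a
finite semiring of truncated polynomials. The identities of the product can
then be derived by changing boundedly many words at a time. Part (i) has two
cases. One is visible in the additive idempotents. There we follow the
private-point method of \cite{WYW,YS} and claim no essential novelty. The other
depends on multiplicities of summands, and applies even when the variety
contains neither $S_7$ nor $\mathcal N$. For $|A|\leq4$, part (iii) uses
\cite{Four} as input. It replaces the catalogue by a test, and together with
(i) shows that all 57 exceptions are strongly nonfinitely based. No other
assertion of the theorem uses an enumeration.

Section~\ref{sec:prelim} contains the common tools.
Sections~\ref{sec:coeff} and~\ref{sec:positive} construct the finite bases,
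Section~\ref{sec:negative} gives the obstructions, and
Section~\ref{sec:completion} assembles the proof.

\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions}
A \emph{polynomial} is a nonempty sum of nonempty words, counted with
multiplicity. A word $w$ has length $|w|$ and set of variables $\supp(w)$.
It is \emph{linear} if no variable is repeated. In a semiring with identity
the empty word has value $1$. We use it in evaluations and as an absent
factor, but never as a summand in a derivation.

In a semiring of exponent $m$, write $a\ab b$, and say that $a$ \emph{absorbs}
$b$, if $a+mb=a$. Between terms, $u\ab v$ abbreviates the identity
$u+mv\eq u$. In an ai-semiring this relation is the additive order $\geq$.
At $e=1$ the two conditions read
\[
 mx\ab1,\qquad\qquad x+my\ab y^mxy^m .
\]
Substituting $mx$ and $x$ for $x$ and $y$ in the second gives
\begin{equation}\label{eq:pump}
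 mx\ab x^{m+1}.
\end{equation}

\begin{lemma}[Absorption calculus]\label{lem:calculus}
In a semiring of exponent $m$ the following hold.
\begin{enumerate}
\item If $a\ab b$, then $a+c\ab b$, $ca\ab cb$ and $ac\ab bc$.
\item $a\ab b+c$ if and only if $a\ab b$ and $a\ab c$.
\item If $a\ab b$ and $mb\ab c$, then $a\ab c$.
\item If \eqref{eq:pump} holds, the elements absorbed by $a$ are closed under
products of $jm+1$ factors, for every $j\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i)--(iii) follow from distributivity and $2mx\eq mx$. For (iv), let $b$
be the sum of $m+1$ absorbed elements. Then $a\ab b^{m+1}$ by (ii) and (iii),
and their product is a summand of $b^{m+1}$. Now use induction on $j$.
\end{proof}

\begin{lemma}[Long products]\label{lem:long}
Let $A$ be finite and commutative, of exponent $m$, and let $k\geq|A|$. For all
$a_0,\ldots,a_k\in A$ there is an $i$ with $a_0\cdots a_k=a_0\cdots a_ka_i^m$.
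Thus $A$ satisfies
\begin{equation}\label{eq:split}
 \sum_{i=0}^k m\,x_0\cdots x_kx_i^m\ab x_0\cdots x_k .
\end{equation}
\end{lemma}
\begin{proof}
Two prefixes $a_0\cdots a_j$ and $a_0\cdots a_i$, with $j<i$, have the same value
$b$. Then $b=b(a_{j+1}\cdots a_i)^m$, so $ba_i^m=b$.
\end{proof}

\subsection{Identities with few words}\label{sec:few}
Let $B$ be a finite commutative semiring with identity, of exponent $m$.
For a finite set $X$ of variables let $F(X)$ be the free commutative monoid
on $X$ modulo $x^{2m}=x^m$. Its elements are represented by \emph{reduced} words,
in which all exponents are below $2m$. Put $e_Y=\prod_{y\in Y}y^m$ for
$Y\subseteq X$. These are the idempotents of $F(X)$.

Let $\Sigma_\ell(B)$ consist of the commutative semiring axioms, the two
exponent laws, and all identities of $B$ containing at most $\ell$ distinct words.
The next lemma is the usual grouping of variables by exponent profile,
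used repeatedly in \cite{Four}.

\begin{lemma}\label{lem:few}
The set $\Sigma_\ell(B)$ is equivalent to a finite set of identities.
\end{lemma}
\begin{proof}
We may assume that words are reduced and coefficients are below $2m$. In an
identity with at most $\ell$ words, group the variables that have the same
exponent in each word. Keep one variable from each group and give the others
the value $1$. No word becomes empty, and we obtain an identity of $B$ in at
most $(2m)^\ell$ variables. There are finitely many of these up to renaming.
Substituting the product of each group for its representative restores the
original identity.
\end{proof}

Write $u\sim v$ if $\Sigma_\ell(B)$ derives $u\eq v$. For a polynomial $u$ over
$X$, put
\[
 L(u)=\{w\in F(X)\setminus\{1\}:u\sim u+mw\}.
\]
Adding $mw$ to $u$, for $w\in L(u)$, does not change $L(u)$. Since $B$ has an
identity element, a law of $B$ stays valid when possibly empty words are
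substituted into it and it is multiplied by a possibly empty word. We use such
instances only when all resulting words are nonempty.

\begin{lemma}[Closure of absorbed words]\label{lem:closure}
Suppose that $B$ satisfies \eqref{eq:pump} and \eqref{eq:split}, and that
$\ell\geq\max(m,k)+2$. Put $L=L(u)$.
\begin{enumerate}
\item For $z,a_0,\ldots,a_m\in F(X)$,
\begin{equation}\label{eq:star}
 za_0,\ldots,za_m\in L\quad\Longrightarrow\quad za_0\cdots a_m\in L.
\end{equation}
\item If a nonempty word $w$ is not in $L$, there is a $Y\subseteq\supp(w)$
such that $we_Y\notin L$ and the variables outside $Y$ have at most $k$
occurrences in $w$ altogether.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:calculus}, $B$ satisfies $\sum_i mza_i\ab za_0\cdots a_m$.
This gives (i). For (ii), take $Y\subseteq\supp(w)$ maximal with $we_Y\notin L$.
If there were $k+1$ occurrences $x_0,\ldots,x_k$ outside $Y$, all the words
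$we_Yx_i^m$ would lie in $L$. Then \eqref{eq:split} would give $we_Y\in L$.
\end{proof}

Taking all $a_i$ equal to one variable shows that any set $L$ satisfying
\eqref{eq:star} contains $we_Y$ whenever $w\in L$ and $Y\subseteq\supp(w)$.

\section{Coefficient relations}\label{sec:coeff}
The additive subgroups of a semiring produce linear relations among words.
We construct a finite ring whose relations split into short ones that also
hold in the semiring.

\subsection{The auxiliary ring}
Fix a finite commutative semiring $A$ with identity and $|A|\geq2$. Put
$N=|A|^{|A|}$ and $d=2N$. For each prime $p\leq|A|$ put $q=q_p=p^{N!}$. Let
$O_p$ be the quotient of $\ZZ[t]$ by a monic polynomial of degree $N!$ that is
irreducible modulo $p$, so that $O_p/pO_p=\FF_q$. Define
\[
 R_p=O_p[\varepsilon_1,\ldots,\varepsilon_d]/(p,\varepsilon_1,\ldots,\varepsilon_d)^d,
 \qquad R=\prod_{p\leq|A|}R_p .
\]
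Each $R_p$ is a finite local ring with residue field $\FF_q$, and its maximal
ideal has $d$th power zero. Choose integers $\lambda_p$ with sum $1$ such that
$\lambda_p$ is divisible by $r^d$ for all other primes $r\leq|A|$.
Multiplication by $\lambda_p$ annihilates the other factors of $R$, and sends
each additive subgroup of $A$ into its $p$-primary part.

For a finite set $X$ and a free abelian group $G$ of finite rank, written
multiplicatively, consider the ideals
\[
 J_p=(p,\ x^q-x:x\in X)\subseteq\ZZ[X],\qquad
 I_p=(p,\ g^{q-1}-1:g\in G)\subseteq\ZZ[G].
\]

\begin{lemma}\label{lem:ring}
\leavevmode
\begin{enumerate}
\item An element of $\ZZ[X]$ vanishes on $R_p$ if and only if it lies in $J_p^d$.
\item A $\ZZ[X]$-module of $p$-power order at most $N$ is annihilated by $J_p^N$.
A $\ZZ[G]$-module of such an order is annihilated by $I_p^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The values of $J_p$ lie in the maximal ideal, so $J_p^d$ vanishes on $R_p$.
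Conversely, let $f$ vanish and let $a\in O_p^X$. Substitute $a_x+\varepsilon_i$,
with distinct indices $i$, for any $d$ or fewer variables, and $a_x$ for the
others. This shows that the Taylor coefficients of $f$ at $a$ of degree $j<d$
are divisible by $p^{d-j}$. Hence $f\in\mathfrak n_a^d$, where
$\mathfrak n_a=(p,\ x-a_x:x\in X)$. As $a$ runs through representatives of
$\FF_q^X$, these are distinct maximal ideals of $O_p[X]$ with intersection
$J_pO_p[X]$. By comaximality $f\in J_p^dO_p[X]$. Since $O_p$ has a $\ZZ$-basis
containing $1$, we get $f\in J_p^d$.

In (ii) there are at most $N$ composition factors. Each is a field of
characteristic $p$ and order at most $N$. It embeds in $\FF_q$, and so is
annihilated by $J_p$ or $I_p$, respectively.
\end{proof}

\begin{lemma}[Small cosets]\label{lem:cosets}
Let $j\geq1$, and let $f\in I_p^j$ be supported in a coset $D$ of a subgroup of
$G$. Then $f$ is a sum of elements of $I_p^j$, each supported in a coset
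$gH\subseteq D$ with $H$ generated by at most $j$ elements.
\end{lemma}
\begin{proof}
Put $G_0=\{g^{q-1}:g\in G\}$ and $I_0=(p,\ g-1:g\in G_0)\subseteq\ZZ[G_0]$.
Then $I_p^j=\bigoplus_a aI_0^j$, over coset representatives $a$ of $G_0$.
After splitting $f$ and translating, we may assume that $D$ is a subgroup
of $G_0$ and $f\in I_0^j\cap\ZZ[D]$.

Choose a basis $y_1,\ldots,y_n$ of $G_0$ such that suitable powers $h_i$ of
$y_i$, for $i\leq r$, form a basis of $D$. Let $\delta_i$ send $y_i$ to $1$
and fix the other generators. These commuting endomorphisms preserve
$I_0^j$ and $\ZZ[D]$. Thus $f$ is the sum of the elements
\[
 f_T=\prod_{i\in T}(1-\delta_i)\prod_{i\leq r,\ i\notin T}\delta_i\,f\ \in I_0^j,
 \qquad T\subseteq\{1,\ldots,r\}.
\]
The element $f_T$ involves only the $h_i$ with $i\in T$, and is divisible in
$\ZZ[D]$ by $\prod_{i\in T}(h_i-1)$. If $|T|\leq j$, it has the required form.
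Otherwise it is an integer combination of $D$-translates of a product of $j$
factors $h_i-1$, and each translate has the required form.
\end{proof}

\subsection{Short relations}
Let $m$ be any exponent of $A\times R$. For an additive idempotent $c\in A$,
the set $G_c=\{a:a+c=a,\ ma=c\}$ is an additive group with neutral element $c$.
It contains $b+c$ whenever $c\ab b$. Multiplication by $b\in A$ is a
homomorphism $G_c\to G_{bc}$. Adding an additive idempotent $c'$ is a homomorphism
$G_c\to G_{c+c'}$.

Let $T$ be a nonempty set of nonempty reduced words, and let
$\rho=\sum_{w\in T}\rho_ww$ have integer coefficients. Write $[\rho]_T$ for the
polynomial whose coefficient at $w\in T$ lies in $[m,2m)$ and is congruent to
$\rho_w$ modulo $m$. Call $\rho$ a \emph{relation over $T$} if $A\times R$ satisfies
$[\rho]_T\eq[0]_T$. Equivalently, $\rho$ vanishes on $R$, and every assignment
$\varphi$ in $A$ gives
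\begin{equation}\label{eq:null}
 \sum_{w\in T}\rho_w(\varphi(w)+c)=c\quad\text{in }G_c,
 \qquad\text{where } c=\sum_{w\in T}m\varphi(w).
\end{equation}
The relation is \emph{short} if $|T|\leq(2m)^d$. A set $L$ of nonempty reduced
words \emph{splits relations} if every integer combination of its members that
vanishes on $R$ is a sum of short relations over subsets of $L$.

\begin{lemma}\label{lem:relI}
Suppose that $A$ satisfies $mx\ab1$. If $L$ is closed under taking nonempty
divisors in the free commutative monoid, then $L$ splits relations.
\end{lemma}
\begin{proof}
For $w=\prod x^{r_x+ql_x}$ with $0\leq r_x<q$, put $l(w)=\sum l_x$ and
$b_w=\prod x^{r_x}(x^q-x)^{l_x}$. The $b_w$ form a $\ZZ$-basis of $\ZZ[X]$, and
the elements $p^{\max(0,d-l(w))}b_w$ form a basis of $J_p^d$. Moreover, $b_w-w$
is a combination of proper divisors of $w$ with the same support. So the $b_w$
with $w\in L$ span the same group as $L$.

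Let $f$ in this group vanish on $R$. Write $f=\sum_p\lambda_pf$, apply
Lemma~\ref{lem:ring}(i), and expand any factors $x^q-x$ beyond the first $d$.
This expresses $f$ as an integer combination of elements
\[
 \rho=\lambda_p\,p^{d-j}z\prod_{i=1}^j(x_i^q-x_i)\qquad(0\leq j\leq d),
\]
where $z\prod x_i^q\in L$ and the $x_i$ need not be distinct. Each $\rho$ vanishes
on $R$. Let $T\subseteq L$ consist of the at most $2^j$ words in its expansion.

For $a\in A$ the additive idempotents $m1,ma,ma^2,\ldots$ increase, so
$ma^q=ma^{q+1}$. Given $\varphi$, put $c=m\prod\varphi(x_i)^q$. Each $\varphi(x_i)$
fixes $c$, and so acts on $G_c$ by multiplication. By Lemma~\ref{lem:ring}(ii),
$p^{d-j}\prod(x_i^q-x_i)$ annihilates the $p$-primary element $\lambda_p(1+c)$
of $G_c$. Multiplying this equation by $\varphi(z)$ and adding the idempotent
belonging to $T$ gives \eqref{eq:null}.
\end{proof}

\begin{lemma}\label{lem:relII}
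If $L$ satisfies \eqref{eq:star}, then $L$ splits relations.
\end{lemma}
\begin{proof}
Let $f$ be a combination of members of $L$ that vanishes on $R$. By setting
variables to zero and using inclusion--exclusion, we may assume that all its
words have the same support $S$. Put $\pi_Z=\prod_{x\in Z}(1-x^m)$. For
$Y\subseteq S$ write $f=\sum_s sf_{Y,s}$, where $s$ has support $S\setminus Y$ and
$f_{Y,s}\in\ZZ[Y]$. Since $\sum_Ye_Y\pi_{S\setminus Y}=1$, it suffices to treat
each term
\begin{equation}\label{eq:piece}
 \lambda_p\,s\,\pi_{S\setminus Y}\,e_Yf_{Y,s}\in\ZZ[F(X)].
\end{equation}
All words in its expansion lie in $L$. We shall use the following consequence
of Lemma~\ref{lem:long}. If the variables of $Z$ occur more than $|A|$ times in
$w$, then, under any assignment in $A$, the terms of $w\pi_Z$ pair off with equal
values and opposite signs.

\emph{Case $|s|\geq d$.} Choose $Z\subseteq S\setminus Y$ with $|Z|\leq d$ whose
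variables occur at least $d$ times in $s$. Then \eqref{eq:piece} is a combination
of elements $w\pi_Z$, where $w\in L$ has the same exponents on $Z$ as $s$.
Such an element vanishes on every local factor of $R$: either some variable of
$Z$ is a unit and $\pi_Z=0$, or none is and $w=0$. By the pairing, it is a short
relation over $\{we_{Z'}:Z'\subseteq Z\}\subseteq L$.

\emph{Case $|s|<d$.} Let $G$ be the free abelian group on $Y$. For $g\in G$ let
$\bar g\in e_YF(Y)$ be the word with the same exponents modulo $m$.
In $\ZZ[G][S\setminus Y]$, the ideal generated by $I_p$ and $S\setminus Y$ contains
$J_p$. Lemma~\ref{lem:ring}(i) therefore gives $f_{Y,s}\in I_p^{d-|s|}$.
The set $D=\{g:s\bar g\in L\}$ contains the support of $f_{Y,s}$. By
\eqref{eq:star} it is closed under $g_0g_1^{-1}g_2$, so it is a coset if nonempty.
By Lemma~\ref{lem:cosets} we may replace $f_{Y,s}$ by an element
$f'\in I_p^{d-|s|}$ supported in $gH\subseteq D$, where $H$ has at most $d$
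generators. It remains to show that $\rho=\lambda_ps\pi_{S\setminus Y}\bar f'$
is a relation over
\[
 T=\{s\bar he_Z:h\in gH,\ Z\subseteq S\setminus Y\}\subseteq L,
 \qquad |T|\leq m^d2^d .
\]
On $R_p$, the factor $e_Y\pi_{S\setminus Y}$ is zero unless the variables of $S$
taking unit values are exactly those of $Y$. In that case $sf'$ takes its value in the
$d$th power of the maximal ideal. Hence $\rho$ vanishes on $R$.

If $|s|>|A|$, the pairing gives \eqref{eq:null}. Otherwise $f'\in I_p^N$.
Given $\varphi$, the map $\psi(h)=\varphi(\bar h)$ is a homomorphism from $G$ onto
a multiplicative subgroup of $A$. So $H'=H\ker\psi$ has index at most $|A|$.
Put $c=\sum_{a\in\psi(gH)}ma$. Every element of $\psi(H')$ fixes $c$. The
$p$-primary part $V$ of $\psi(1)G_c$ is therefore a $\ZZ[H']$-module. It embeds
in the induced module $\ZZ[G]\otimes_{\ZZ[H']}V$, which has $p$-power order at most
$|A|^{|A|}=N$. By Lemma~\ref{lem:ring}(ii), $g^{-1}f'$ annihilates $V$.
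Applying it to $\lambda_p(\psi(g)+c)\in V$ gives
\[
 \sum_h\lambda_pf'_h(\psi(h)+c)=c .
\]
For each $Z\subseteq S\setminus Y$, multiply this equation by $\varphi(se_Z)$ and add
the idempotent belonging to $T$. The sum of the resulting equations, with signs
$(-1)^{|Z|}$, is \eqref{eq:null}.
\end{proof}

\begin{proposition}[Coefficient transfer]\label{prop:transfer}
Let $K$ be a finite commutative semiring with identity, of exponent $m$,
satisfying $(m+1)x\eq mx$. Put $B=A\times R\times K$ and $\ell=(2m)^d$.
Suppose that $B$ satisfies $u\eq v$, that $L\subseteq L(u)\cap L(v)$ splits
relations, and that every reduced word outside $L$ has the same coefficient in
$u$ and $v$. Then $u\sim v$.
\end{proposition}
\begin{proof}
Write $u-v=\sum_i\rho_i$, with $\rho_i$ a short relation over $T_i\subseteq L$.
The identities $[\rho_i]_{T_i}\eq[0]_{T_i}$ also hold in $K$, so they belong to
$\Sigma_\ell(B)$. Hence $v\sim v+\sum_i[\rho_i]_{T_i}$. Add $\sum_{w\in L}mw$ to
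this polynomial and to $u$. Their coefficients now agree outside $L$. On $L$
they are at least $m$ and congruent modulo $m$. The law $2mx\eq mx$ finishes
the derivation.
\end{proof}

\section{Finite basis constructions}\label{sec:positive}
In the first three subsections $A$ is finite and commutative, has an anchored
identity, and has at least two elements. The ring $R$ is that of
Section~\ref{sec:coeff}.

\subsection{Bounded divisors}
Suppose that $A$ has type I, and let $1+o=1$. Then $1\ab o$ and $mo\ab1$, so
$1\ab1$. It follows that $A$ satisfies $x\ab x$. With $k=|A|$, it satisfies
\begin{equation}\label{eq:typeI}
 xy\ab y,\qquad \sum_{i=0}^k m\prod_{j\neq i}x_j\ab x_0\cdots x_k .
\end{equation}
For the second law, the increasing sequence $m1,ma_0,ma_0a_1,\ldots$ has two equal
consecutive terms, so one factor can be dropped from $ma_0\cdots a_k$. This
shortening argument is known for ai-semirings; see \cite[Section 3]{Five}.

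Let $W_k$ be the set of commutative words of length at most $k$ on $k$ fixed
letters, including the empty word $1$. Let $K_{\mathrm I}$ consist of the nonempty
divisor-closed subsets of $W_k$. Add them by union, and multiply them setwise,
discarding words longer than $k$. This is a finite commutative ai-semiring
whose identity $\{1\}$ is its least element. It satisfies \eqref{eq:typeI},
because a word of $W_k$ cannot have $k+1$ nonempty factors.

\begin{theorem}\label{thm:I}
If $A$ has type I, then $B=A\times R\times K_{\mathrm I}$ is finitely based.
\end{theorem}
\begin{proof}
Choose an exponent $m>k$ of $B$ and put $\ell=(2m)^d$. Every absorption holds
in $R$, so $B$ satisfies \eqref{eq:typeI}. Let $u\eq v$ be an identity of $B$ over
$X$, with reduced words. Given a word $r$ with $|r|\leq k$, send its variables to
the sets $\{1,a\}$ for distinct letters $a$, and all other variables to $\{1\}$.
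This shows that $r$ divides a summand of $u$ exactly when it divides a summand
of $v$.

Let $L$ consist of the nonempty reduced words all of whose divisors of length
at most $k$ have this property. It contains every summand of $u$ and $v$, and it
splits relations by Lemma~\ref{lem:relI}. Its members of length at most $k$
lie in $L(u)\cap L(v)$ by the first law of \eqref{eq:typeI}. The longer ones do
so by the second law and induction on length. Apply
Proposition~\ref{prop:transfer} and Lemma~\ref{lem:few}.
\end{proof}

\subsection{A semiring of saturated layers}
Suppose now that $A$ has type II. Let $m_0$ be an exponent of $A\times R$, and put
$k=|A\times R|$ and $m=m_0k$. Since $R$ is a nonzero ring, $m_0\geq2$ and $m>k$.
The semiring $A\times R$ satisfies \eqref{eq:split} and
\begin{gather}
 x+my\ab xy^m,\label{eq:two}\\
 x_1+\cdots+x_m\ab x_1(x_1\cdots x_m)^m.\label{eq:many}
\end{gather}
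To check \eqref{eq:many}, note that among $a_1,\ldots,a_m$ some value $a_j$ occurs
$m_0$ times. Their sum absorbs $a_j$, and hence every $a_ia_j^m$ by \eqref{eq:two}.
By Lemma~\ref{lem:calculus}(iv) it absorbs
$a_1a_j^m\prod_i(a_ia_j^m)^m=a_1(a_1\cdots a_m)^m$.

Let $\Delta$ be a finite commutative monoid satisfying $g^{2m}=g^m$. Let
$P(\Delta)$ be the semiring of finite, possibly empty, formal sums of
\emph{monomials} $(s,g)\in W_k\times\Delta$. Monomials multiply coordinatewise, the
product being zero if its first coordinate is longer than $k$. For $\mu=(s,g)$
put $\hat\mu=(s,g^{m+1})$.

The \emph{layer} $a_s$ of $a\in P(\Delta)$ is the multiset of second coordinates of
its monomials $(s,g)$. Call $s$ \emph{full} in $a$ if $|a_r|\geq m$ for some divisor
$r$ of $s$. Let $a^*$ be the least set of monomials that contains $\hat\mu$ for each
monomial $\mu$ of $a$ in a full layer and is closed under the rule
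\begin{equation}\label{eq:rule}
 (zr_0,g_0),\ldots,(zr_m,g_m)\ \longmapsto\ (zr_0\cdots r_m,\ g_0\cdots g_m)
 \qquad(|zr_0\cdots r_m|\leq k).
\end{equation}
Every member of $a^*$ lies in a full layer and is fixed by $\mu\mapsto\hat\mu$.
Write $a\equiv b$ if $a$ and $b$ have the same full words, have equal layers at all
other words, and satisfy $a^*=b^*$.

Let $C=\langle\tau\mid\tau^{2m}=\tau^m\rangle$ be the cyclic monoid, and put
$\Gamma=C^{2m}$.

\begin{lemma}\label{lem:K}
The relation $\equiv$ is a congruence. The quotient
$K_{\mathrm{II}}=P(\Gamma)/{\equiv}$ is finite, has exponent $m$, and satisfies
$(m+1)x\eq mx$, \eqref{eq:split}, \eqref{eq:two} and \eqref{eq:many}.
\end{lemma}
\begin{proof}
\emph{Compatibility.} Let $\mu=(r,g)$. The class of $a$ determines the full words
of $a+\mu$ and its other layers. The set $(a+\mu)^*$ is generated by $a^*$, the
monomials $\hat\nu$ from newly full layers, and $\hat\mu$ if $r$ is full. So it too
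is determined. The full words of $\mu a$ are the words $rs\in W_k$ with $s$ full
in $a$. Its other layers are empty or are translates of nonfull layers of $a$.
Multiplication by $\hat\mu$ takes an instance of \eqref{eq:rule} to an instance
whenever the conclusion stays nonzero. Hence $(\mu a)^*$ is generated by the nonzero
members of $\hat\mu a^*$. Thus $\equiv$ is a congruence. It has finitely many classes,
since a nonfull layer has fewer than $m$ entries.

\emph{The absorption laws.} We use three observations.
\begin{enumerate}[label=(\alph*)]
\item If $\hat\mu\in a^*$ for every monomial $\mu$ of $b$, then $a+mb\equiv a$.
\item If $|a_1|\geq m$, all layers are full, and $\hat\mu\in a^*$ for every nonzero
product $\mu$ of $jm+1$ monomials of $a$.
\item A nonzero product $\mu$ of more than $k$ monomials has a factor $\nu$ in
layer $1$, and $\widehat{\mu\nu^m}=\hat\mu$.
\end{enumerate}
All nonempty layers of $ma$ are full, so $(m+1)a\equiv ma$. Law \eqref{eq:split}
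follows from (a) and (c). If $ab^m\neq0$, then $b$ has a monomial in layer $1$ by
(c). So (b) applies to $a+mb$, and gives \eqref{eq:two}. Likewise, if
$a_1(a_1\cdots a_m)^m\neq0$ for elements $a_1,\ldots,a_m$, each of them has a monomial
in layer $1$. Then (b) applies to their sum, and gives \eqref{eq:many}.

\emph{The power law.} If $a$ has no monomial in layer $1$, then $a^m=a^{2m}=0$.
Suppose it has exactly one, $\nu$, counting multiplicity. In both $a^m$ and $a^{2m}$,
layer $1$ contains only $\nu^m$. Any other monomial comes from a nonconstant
sequence of factors, which has at least $m$ rearrangements. So all other nonempty
layers are full. At most $k<m$ factors differ from $\nu$, and hence the monomials
of the two powers have the same images under $\mu\mapsto\hat\mu$. Thus
$a^m\equiv a^{2m}$.

Finally, suppose that $a$ has at least two monomials in layer $1$. Since $2^m\geq m$,
all layers of both powers are full. By (c), $(a^m)^*\subseteq(a^{2m})^*$.
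A monomial of $a^{2m}$ is a product $\mu_1\mu_2$ of two monomials of $a^m$.
With $\nu$ as in (c), it has the same image as $\mu_1\mu_2(\nu^m)^{m-1}$.
The reverse inclusion follows from (b).
\end{proof}

\subsection{Separation and completeness}
\begin{theorem}\label{thm:II}
If $A$ has type II, then $B=A\times R\times K_{\mathrm{II}}$ is finitely based.
\end{theorem}
\begin{proof}
Put $\ell=(2m)^d$ and let $u\eq v$ be an identity of $B$ over $X$, with reduced
words. Add $mw$ to $u$ for every $w\in L(u)$, and do likewise for $v$. We prove:
\begin{quote}
if a nonempty reduced word $w$ is not in $L(u)$, then it has the same coefficient
in $u$ and $v$, and this coefficient is less than $m$.
\end{quote}
This gives $w\notin L(v)$, so by symmetry $L(u)=L(v)$. That set splits relations
by Lemmas~\ref{lem:closure} and~\ref{lem:relII}. Proposition~\ref{prop:transfer}
and Lemma~\ref{lem:few} then complete the proof.

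\emph{Step 1: the tests.} Choose $Y$ as in Lemma~\ref{lem:closure}(ii). Write
$w=sh$, where $\supp(h)=Y$ and $s$ avoids $Y$. Then $|s|\leq k$. With
$g=he_Y=h^{m+1}$ we have $sg\notin L(u)$. Identify the variables of $s$ with distinct
letters of $W_k$. Evaluate in $P(F(Y))$ by sending $x\in\supp(s)$ to $(x,1)$,
$y\in Y$ to $(1,y)$, and all other variables to $0$. Let $a$ and $b$ be the values
of $u$ and $v$. The layer $a_r$ lists the summands $rh'$ of $u$ with $h'\in F(Y)$.

A monoid homomorphism $\gamma:F(Y)\to\Gamma$ acts on second coordinates. It preserves
the sizes of layers, and $\gamma(a)^*=\gamma(a^*)$. Since $K_{\mathrm{II}}$ satisfies
$u\eq v$, we have $\gamma(a)\equiv\gamma(b)$ for every $\gamma$. In particular,
$a$ and $b$ have the same full words.

\emph{Step 2: $s$ is not full.} The layers $a_s$ and $b_s$ together contain fewer
than $2m$ words. These are distinguished by their exponents at some $2m$ or fewer
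variables. Sending those variables to the generators of the factors of $\Gamma$,
and the others to $1$, gives a $\gamma$ that is injective on these words. Hence
$a_s=b_s$, and the claim follows.

\emph{Step 3: derivability in full layers.} Assume from now on that $s$ is full.
We show that for each $(r,h')\in a^*$ there is an idempotent $e\in F(Y)$ with
$rh'e\in L(u)$. By \eqref{eq:star}, this property is preserved by rule
\eqref{eq:rule}. So consider a summand $rh'$ of $u$ in a full layer. There are a
divisor $r'$ of $r$ and $m$ summands $r'h_1,\ldots,r'h_m$ of $u$ with $h_i\in F(Y)$.
Put $h_0=h_1(h_1\cdots h_m)^m$. Law \eqref{eq:many}, multiplied by $r'$, gives
$r'h_0\in L(u)$. Law \eqref{eq:two}, multiplied by $r'$, then gives
$rh'h_0^m\in L(u)$. Finally $r(h')^{m+1}h_0^m\in L(u)$ by \eqref{eq:star}, as
required. Since $ge=g$ for every idempotent $e\in F(Y)$, we conclude that
$(s,g)\notin a^*$.

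\emph{Step 4: separation in a full layer.} The set $Z=\{h':(s,h')\in a^*\}$ is
closed under products of $m+1$ factors and omits $g$. We find
$\gamma:F(Y)\to C\leq\Gamma$ with $\gamma(g)\notin\gamma(Z)$. If $Z$ is empty,
any $\gamma$ will do. Otherwise $Y\neq\varnothing$. If some $y\in Y$ occurs in no
member of $Z$, send $y$ to $\tau$ and the other variables to $1$.

In the remaining case $Z$ contains a word $z$ with support $Y$, and
$Ze_Y=Zz^m\subseteq Z$. The set $Ze_Y$ is closed under $z_0z_1^{m-1}z_2$. It is
therefore a coset in the group $e_YF(Y)\cong(\ZZ/m)^Y$, and it omits $g$. Choose a
homomorphism $\chi$ from this group to $\tau^mC\cong\ZZ/m$ that is constant on the
coset and has another value at $g$. Put $\gamma(y)=\chi(ye_Y)$. Then
$\gamma(h')=\chi(h'e_Y)$ for nonempty $h'$, while $\gamma(1)=1\notin\tau^mC$.
So again $\gamma(g)\notin\gamma(Z)$.

Since $\gamma(a^*)=\gamma(b^*)$, it follows that $(s,g)\notin b^*$. As $s$ is full
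in both $a$ and $b$, the word $w$ is a summand of neither $u$ nor $v$.
\end{proof}

\subsection{Chains of idempotents}
In the following cases no enlargement is needed. The first is due to Shao and Yue
\cite[Theorem 7.1]{SY}, and is included because its proof is short.

\begin{proposition}\label{prop:chain}
Let $A$ be a finite commutative ai-semiring with identity, of exponent $m$.
It is finitely based in each of the following cases.
\begin{enumerate}
\item $A$ has type I.
\item $A$ has type II, satisfies $x^{m+1}\eq x^m$, and $ef\in\{e,f\}$ for all
multiplicative idempotents $e,f$.
\end{enumerate}
\end{proposition}
\begin{proof}
Use Section~\ref{sec:few} with $B=A$ and $k=|A|$. It suffices to find $\ell$,
depending only on $A$, such that $w\in L(u)$ whenever $u\geq w$ holds in $A$.
Indeed, every identity $u\eq v$ of $A$ then has a derivation $u\sim u+v\sim v$.

(i) By \eqref{eq:typeI} we may assume that $|w|\leq k$. Deleting the variables outside
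$w$ from the summands of $u$ leaves at most $(2m)^k$ distinct reduced words. Keep one
summand for each, and call their sum $u'$. Since $1$ is least, $u'$ lies above the
value of $u$ with those variables set to $1$. Hence $u'\geq w$, and this identity has
boundedly many words.

(ii) List the idempotents as $1=f_0,\ldots,f_n$ with $f_if_j=f_{\max(i,j)}$.
By Lemma~\ref{lem:closure}(ii) and \eqref{eq:pump}, we may assume that $w=se_Y$,
where $|s|\leq k$ and $T=\supp(s)$ avoids $Y$. For $r\in F(T)$ put
\[
 U_r=\{Z\subseteq X\setminus T:re_Z\in L(u)\}.
\]
This family is union-closed by \eqref{eq:two}. It contains $\supp(h)$ for every
summand $rh$ of $u$ with $h\in F(X\setminus T)$. Let $Z_r(V)$ be its largest member
contained in $V$, if there is one. Put $\mathcal V_n=\{X\setminus T\}$. Let
$\mathcal V_{i-1}$ consist of the unions of subfamilies of
$\{Y\}\cup\{Z_r(V):r\in F(T)\}$, for $V\in\mathcal V_i$. Let $u'$ be the sum of all
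words $re_{Z_r(V)}$ with $V\in\mathcal V_0\cup\cdots\cup\mathcal V_n$. These words lie
in $L(u)$, and their number is bounded in terms of $m,k,n$ alone. It remains to
prove that $u'\geq w$ holds in $A$.

Fix an assignment $\varphi$. Say that $Z$ has level $i$ if $\varphi(e_Z)=f_i$.
Put $V_n=X\setminus T$, and let $V_{i-1}$ be the union of those sets among $Y$ and the
$Z_r(V_i)$ whose level is below $i$. Then $V_i\in\mathcal V_i$ has level at most $i$,
contains $Y$ if $Y$ has level at most $i$, and contains $V_{i-1}$. Let $\psi$ agree
with $\varphi$ on $T$, and send $x\notin T$ to $f_i$ for the least $i$ with $x\in V_i$.
Then $\psi(w)=\varphi(w)$. If $Z\in U_r$ and $\psi(e_Z)=f_i$, then
$Z\subseteq Z_r(V_i)$. The latter set has level exactly $i$, since otherwise
$Z\subseteq V_{i-1}$. Thus the $\psi$-value of each summand of $u$ is the
$\varphi$-value of a summand of $u'$, and
$\varphi(u')\geq\psi(u)\geq\psi(w)=\varphi(w)$.
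\end{proof}

\section{Nonfinite basis obstructions}\label{sec:negative}
\subsection{Sparse families of words}
The next lemma is a version with multiplicities of the constructions in
\cite{WYW} and \cite{YS}; see also \cite[Lemma 6.3]{Five}. As in \cite{YS}, the family
is chosen at random. A direct pumping argument takes the place of semilinear sets.

\begin{lemma}\label{lem:sparse}
Let $S$ be a finite semigroup and let $m,r\geq1$. For some $N$ there are linear words
$w_1,\ldots,w_l$ over $x_1,\ldots,x_N$, all shorter than $N$, such that:
\begin{enumerate}
\item no $\supp(w_i)$ is covered by the supports of $r$ or fewer of the other words;
\item under every assignment in $S$, at least $m$ of the words have the same value
as $x_1\cdots x_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s=|S|$, $c=4s+5$, $k=rc$, $\Lambda=(k+2)s$ and $\delta=1/(2s(s+1))$, and let
$N$ be large. Fix an assignment. Call a variable rare if its value is taken by
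fewer than $\delta N$ variables. Fewer than $N/(2s+2)$ variables are rare, so some
$s+1$ consecutive variables are not. Two prefixes ending among them have equal values.
Hence $x_1\cdots x_N=avb$, where $av$ and $a$ have the same value, $1\leq|v|\leq s$,
and $v$ has no rare variable. Deleting factors between prefixes of equal value,
replace $a$ and $b$ by subwords $a'$ and $b'$ of length at most $s$ with the same values.
Here $b$ and $b'$ may be empty. Call a linear word \emph{good} if it has the form
$a'v_1\cdots v_kb'$, where each $v_i$ has the same sequence of values as $v$.
A good word has the value of $x_1\cdots x_N$.

Form a random word by choosing its length uniformly in $\{k,\ldots,\Lambda\}$ and its
letters independently and uniformly. If $\delta N\geq2\Lambda$, it is good with
probability at least $\eta N^{-2s}$, where $\eta=\Lambda^{-1}(\delta/2)^{ks}$.
Take $m$ batches of $N^{2s+2}$ independent random words. The probability that some
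batch has no good word for some assignment is at most $ms^N\exp(-\eta N^2)$.
The probability that two of the words share $c$ distinct variables is at most
$m^2N^{4s+4}2^\Lambda(\Lambda/N)^c$. Both bounds tend to zero. Choose an outcome in
which neither event occurs and discard the nonlinear words. Property (ii) holds, and
(i) follows from $r(c-1)<k$.
\end{proof}

\subsection{Rigid words and rigid sums}
In this subsection $M$ is a finite semiring of exponent $m$ with an identity and an
element $o$ such that $1+o=1$. It need not be commutative. We assume that both
\eqref{I} and \eqref{II} fail in $M$ at $e=1$.

The first lemma is the private-point argument of \cite{WYW}, reproduced in
\cite[Lemma 6.1]{Five}, with $M$ in place of $S_7$.

\begin{lemma}[Rigid words]\label{lem:words}
Suppose that \eqref{eq:pump} fails in $M$. Let $f$ be a sum of linear words whose
distinct supports are $E_1,\ldots,E_r$. Suppose that each $E_i$ contains a variable
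$p_i$ lying in no other $E_j$. If $M$ satisfies $f\eq g$, then every summand of $g$ is
linear and has one of these supports.
\end{lemma}
\begin{proof}
If $M$ satisfies $mx\ab x^j$, then $j=1$. Indeed, $j=0$ is \eqref{I}, while $j\geq2$
gives $mx\ab x^{1+m(j-1)}$ by iteration, which is \eqref{eq:pump}.

Let $w$ be a summand of $g$, so that $mf\ab w$. Send all $p_i$ to $x$ and the other
variables to $1$. Every summand of $f$ becomes $x$, so $w$ has exactly one occurrence
of a variable $p_i$, say $p_1$. For any variable $y$ other than the $p_i$, send $y$
and those $p_i$ with $y\notin E_i$ to $x$, and the rest to $1$. Again every summand of
$f$ becomes $x$. Thus $y$ occurs once in $w$ if $y\in E_1$, and not at all otherwise.
\end{proof}

When \eqref{eq:pump} holds, we count summands instead. Write $a\succeq b$ if $a=b$ or
$a=b+c$ for some $c$. This relation is transitive and compatible with addition.

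\begin{lemma}[No growth]\label{lem:growth}
Suppose that $M$ satisfies \eqref{eq:pump}. Let $v$ be a sum of possibly empty words
in $p_1,\ldots,p_r$. If $p_1+\cdots+p_r\succeq v$ under every assignment in $M$, then $v$
has at most $r$ summands.
\end{lemma}
\begin{proof}
Suppose that $v$ has more. Substituting $r$ summands of $v$ for the $p_i$ gives a longer
sum with the same property, and this can be repeated indefinitely. Only finitely many
functions $M^r\to M$ exist, so eventually $m$ summands induce the same function.
Thus $M$ satisfies $p_1+\cdots+p_r\ab w$ for some word $w$. If $w$ is empty, setting all
$p_i=mx$ gives \eqref{I}.

So let $p_1$ occur in $w$, with $a$ letters before that occurrence and $b$ after it.
Set $p_1=x+my$ and $p_i=my$ for $i>1$. By Lemma~\ref{lem:calculus}(ii), $x+my$ absorbs
$y^axy^b$ and $y^{a+b+1}$. It also absorbs $y$. The product
\[
 y^{(m-1)a+m}\cdot y^axy^b\cdot(y^{a+b+1})^{m-1}\cdot y^{a+1}=y^mxy^m
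\]
consists of $m(a+2)+1$ factors of these three kinds. Lemma~\ref{lem:calculus}(iv) gives
\eqref{II}, a contradiction.
\end{proof}

\begin{lemma}[Rigid sums]\label{lem:sums}
Suppose that $M$ satisfies \eqref{eq:pump}. Let $f=f_1+\cdots+f_r$, where each $f_i$ is
linear and contains a variable $p_i$ occurring in no other summand. If $M$ satisfies
$f\eq g$, then $g$ is obtained from $f$ by permuting the letters within each summand.
\end{lemma}
\begin{proof}
Setting all other variables to $1$ gives an identity $p_1+\cdots+p_r\eq g_0$, in which
empty words may occur. Every $p_i$ occurs in $g_0$. Otherwise, substituting $2p_i$ for
$p_i$ would show that the left side equals a sum of $r+1$ words, contrary to
Lemma~\ref{lem:growth}. Now replace each $p_i$ by a sum of $t_i$ new variables. The same
lemma gives $g_0(t_1,\ldots,t_r)\leq t_1+\cdots+t_r$ for all positive integers $t_i$, where
$g_0$ is evaluated in $\mathbb N$. It follows that $g_0=p_1+\cdots+p_r$. Hence
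$g=g_1+\cdots+g_r$, where $g_i$ contains $p_i$ once and no other $p_j$.

Fix $i$ and a variable $y$ other than the $p_j$. Let $y$ occur $\alpha\in\{0,1\}$ times in
$f_i$ and $\beta$ times in $g_i$. In the next two tests, $p_i$ and all unmentioned variables
receive the value $1$.

Suppose that exactly one of $\alpha,\beta$ is zero. Set $y=m1$ and $p_j=o$ for $j\neq i$.
All summands other than the $i$th become multiples of $o$, so the identity gives $1=m1$
and hence $1=1+1$. Then $M$ satisfies $p_1\eq2p_1$, contrary to Lemma~\ref{lem:growth}.

Suppose that $\alpha=1$ and $\beta\geq2$. Set $y=x$. For $j\neq i$, set $p_j=o$ if $y$ occurs
in $f_j$, and $p_j=ox$ otherwise. Since $x+ox=x+xo=x$, the value of $f$ is $x$. Thus
$x\succeq x^\beta$ for all $x\in M$. Taking $x=p_1+p_2$ again contradicts
Lemma~\ref{lem:growth}. Therefore $\alpha=\beta$.
\end{proof}

\subsection{The general obstruction}
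\begin{theorem}\label{thm:negative}
A finite semiring that is not tame is strongly nonfinitely based.
\end{theorem}
\begin{proof}
Let \eqref{I} fail in $A$ at $e_1$ and \eqref{II} at $e_2$, where $e_i+o_i=e_i$.
Then $M=e_1Ae_1\times e_2Ae_2$ satisfies the assumptions of the preceding subsection,
with $o=(e_1o_1e_1,e_2o_2e_2)$. Suppose that $A\in\Var(B)$, where $B$ is finite and has a
basis of identities in at most $n$ variables each. These identities hold in $M$.
Let $m$ be an exponent of $B$. Apply Lemma~\ref{lem:sparse} to $(B,\cdot)$ with $r=2^n$,
and put $u=w_1+\cdots+w_l$. By property (ii), $B$ satisfies
\begin{equation}\label{eq:critical}
 u\eq u+m\,x_1\cdots x_N .
\end{equation}
Call a word \emph{admissible} if it is linear and has the support of some $w_i$.
The word $x_1\cdots x_N$ is not admissible.

After expansion by distributivity, a derivation is a sequence of steps, each replacing a
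subsum $a\sigma(f)b$ by $a\sigma(g)b$. Here $f\eq g$ is a basis identity, read in either
direction, $\sigma$ substitutes polynomials for its variables, and $a,b$ are possibly
empty words. A \emph{selection} $\sigma'$ chooses one summand of $\sigma(x)$ for each
variable $x$. Then $a\sigma'(f)b$ is a subsum of $a\sigma(f)b$. We show that every
polynomial derived from $u$ has only admissible summands, which contradicts
\eqref{eq:critical}.

\emph{Case 1: \eqref{eq:pump} fails in $M$.} This follows \cite[Lemma 6.2]{Five}.
Suppose that all summands are admissible before a step. The summands of $f$ have fewer
than $2^n$ distinct supports, and so do those of $a\sigma'(f)b$. By
Lemmas~\ref{lem:sparse}(i) and~\ref{lem:words}, all summands of $a\sigma'(g)b$ are admissible,
for every selection. In particular, the summands of $g$ are linear. Every summand of
$a\sigma(g)b$ therefore comes from a selection, and is admissible.

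\emph{Case 2: \eqref{eq:pump} holds in $M$.} Here every derived polynomial equals $u$ up to
the order of letters within summands. Suppose this is true before a step, and take any
selection. The summands of $a\sigma'(f)b$ are linear and have pairwise distinct supports.
The same then holds for $f$, which has fewer than $2^n$ summands. By
Lemma~\ref{lem:sparse}(i), each summand of $a\sigma'(f)b$ has a letter occurring in no other.
If $f$ has at least two summands, this letter lies outside $ab$, so it comes from a
variable belonging to just one summand of $f$. Thus Lemma~\ref{lem:sums} applies to
$f\eq g$ itself, as it does trivially when $f$ has one summand. Hence $f$ and $g$ are equal
as commutative polynomials over $\mathbb N$, and so are $a\sigma(f)b$ and $a\sigma(g)b$.
\end{proof}

\subsection{Applications with nonidempotent addition}
Partition $\mathbb N[a]$ into five classes: $\{0\}$, $\{1\}$, the constants at least $2$,
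the polynomials $a+c$ with $c\geq0$, and everything else. This is a congruence. Let $Q$ be
the quotient. It is obtained by adjoining a zero to the finitely based semiring $A_{1465}$
of \cite{Four}, and it appears as a nonfinitely based semiring in \cite{Unital}.
It satisfies $2x\eq2x^2$, so every ai-semiring in $\Var(Q)$ satisfies $x\eq x^2$.
In particular, $\Var(Q)$ contains neither $S_7$ nor $\mathcal N$.

\begin{corollary}\label{cor:examples}
The semiring $Q$ is strongly nonfinitely based. So are $S[\varepsilon]/(\varepsilon^2)$ and
the semirings of upper triangular matrices of size at least two over $S$, whenever $S$ is a
finite semiring with $0$ and $1$ whose additive semigroup is not a union of groups.
\end{corollary}
\begin{proof}
In every case \eqref{I} fails at $e=1$, $x=0$. In $Q$ take $m=2$, $x=a$ and $y=1$.
The two sides of \eqref{II} are the distinct classes of $3a+2$ and $a+2$. In
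$S[\varepsilon]/(\varepsilon^2)$ take $x=\varepsilon$ and $y=1$. Condition \eqref{II} would give
$(m+1)1=1$ in $S$, and then $(S,+)$ would be a union of groups. The triangular matrix
semirings contain a copy of $S[\varepsilon]/(\varepsilon^2)$.
\end{proof}

\section{Completion of the classification}\label{sec:completion}
We need three small ai-semirings with identity. Let $D_2$ be the two-element lattice.
Both $S_7$ and $S_{53}$ have elements $1,a,\infty$, where $a^2=\infty$ and $\infty$ is
absorbing for both operations. In $S_7$ we have $1+a=\infty$, and in $S_{53}$ we have $1+a=a$.

\begin{proposition}\label{prop:small}
A nonfinitely based semiring $A$ of order at most four is not tame.
\end{proposition}
\begin{proof}
We first read off from the known classification that $\Var(A)$ contains $S_7$, or contains
both $S_{53}$ and $D_2$. Below order four the only case is $S_7$ itself
\cite[Section 3 and Appendix B]{Four}. The 57 cases of order four are listed in
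\cite[Section 11]{Four}, whose notation we use.
\begin{enumerate}
\item That section places $S_7$ in the variety of 36 of them: the twelve with nonidempotent
addition, the nineteen order-ideal cases, the three hypergraph cases, $A_{1407}$ and $A_{1770}$.
\item Seventeen are taken from papers in which their varieties are shown to contain $S_7$:
nine from \cite{PartI}, one from \cite{PartII}, six from \cite{PartIII,GJRZ}, and one from \cite{YR}.
\item The semirings $A_{1442}$, $A_{1886}$ and $A_{1950}$ generate a variety containing
$B_{89}\cong S_{53}$ and $E_8\cong D_2$ \cite[Section 11]{Four}. The last one,
$A_{1892}\cong S_{(4,634)}$, is $S_{53}$ with a zero adjoined \cite{YRG}, and contains both as
subsemirings.
\end{enumerate}
Suppose that $A$ is tame. Every value of $e=mz^m$ is idempotent for both operations, and so
is anchored. Thus $A$ satisfies one of the identities
\[
 exe\ab e,\qquad\qquad exe\ab(exe)^{m+1}.
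\]
In an ai-semiring with identity, setting $z=1$ turns these into $x\geq1$ and $x\geq x^{m+1}$.
Both fail in $S_7$ at $x=a$. The first fails in $D_2$ at $x=0$, and the second fails in $S_{53}$
at $x=a$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:negative}. In (ii) we may assume that $|A|\geq2$.
Theorems~\ref{thm:I} and~\ref{thm:II} give a finitely based product $A\times R\times K$,
and $a\mapsto(a,0,m1)$ embeds $A$ in it. The final assertion of (ii) follows from (i).

In (iii), a finitely based semiring is tame by (i). For $|A|\leq4$ the converse is
Proposition~\ref{prop:small}. Suppose instead that the additive order is a chain. The powers
of each element are monotone, so $x^{m+1}\eq x^m$ holds. For idempotents $e\leq f$ we have
$e\leq ef\leq f$. If $ef\geq1$, then $ef=ef\cdot f\geq f$. If $ef\leq1$, then $ef=e\cdot ef\leq e$.
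Thus $ef\in\{e,f\}$, and Proposition~\ref{prop:chain} applies to either type.
\end{proof}

The bound four in part (iii) is sharp. Ma and Yue \cite{MY} give a nonfinitely based
five-element ai-semiring that is not strongly nonfinitely based, and by (i) it is tame.

\medskip
\noindent\textbf{Further questions.} Part (ii) is proved only for commutative semirings with an
anchored identity. We do not know whether it holds for all finite commutative ai-semirings.
The noncommutative strongly nonfinitely based semirings also remain to be described, as do the
tame semirings that are themselves finitely based.

\section*{AI Use Disclosure}
This paper was written by an AI system. Its proofs use no machine computation, except that
Proposition~\ref{prop:small} relies on the cited classification.

\begin{thebibliography}{99}\small
\bibitem{GJRZ} Z. Gao, M. Jackson, M. Ren and X. Zhao, \emph{The finite basis problem for
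additively idempotent semirings that relate to $S_7$}, arXiv:2501.19049.
\bibitem{Unital} \emph{Identity bases for five-element unital semirings}, arXiv:2612.09819.
\bibitem{JRZ} M. Jackson, M. Ren and X. Zhao, \emph{Nonfinitely based ai-semirings with finitely
based semigroup reducts}, J. Algebra 611 (2022), 211--245.
\bibitem{JR} J. Jiao and M. Ren, \emph{A nonfinitely based additively idempotent semiring with
finitely based matrix semirings}, arXiv:2611.14551.
\bibitem{MY} Q. Ma and M. Yue, \emph{An additively idempotent semiring of least order generating
a limit variety}, arXiv:2611.13944.
\bibitem{PartI} M. Ren, J. Liu, L. Zeng and M. Chen, \emph{The finite basis problem for additively
idempotent semirings of order four, I}, Semigroup Forum 110 (2025).
\bibitem{PartIII} M. Ren, Z. Liu, M. Yue and Y. Chen, \emph{The finite basis problem for additively
idempotent semirings of order four, III}, arXiv:2504.07511.
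\bibitem{SRG} X. Shao, M. Ren and Z. Gao, \emph{A nonfinitely based additively idempotent semiring
that is not strongly nonfinitely based and generates a limit variety}, arXiv:2609.09220.
\bibitem{SY} X. Shao and M. Yue, \emph{The unique limit subvariety of the max-plus variety and
finite basis properties}, arXiv:2609.25843.
\bibitem{Five} A. Wang, \emph{The finite basis problem for five-element additively idempotent
semirings}, arXiv:2611.35396.
\bibitem{Four} A. Wang, L. Wang, Q. Yin and J. Wu, \emph{Finite bases for four-element semirings},
arXiv:2609.39700 (condensed version).
\bibitem{WYW} L. Wang, Q. Yin and A. Wang, \emph{The strong nonfinite basis property of $S_7$},
arXiv:2610.13980.
\bibitem{YR} M. Yue and M. Ren, \emph{A nonfinitely based additively idempotent semiring of order
four}, arXiv:2605.15493.
\bibitem{YRG} M. Yue, M. Ren and Z. Gao, \emph{Two nonfinitely based additively idempotent semirings
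of order four}, arXiv:2603.00015.
\bibitem{PartII} M. Yue, M. Ren, L. Zeng and Y. Shao, \emph{The finite basis problem for additively
idempotent semirings of order four, II}, arXiv:2501.03263.
\bibitem{YS} M. Yue and X. Shao, \emph{Strong nonfinite basability of the three-element flat semiring
$S_7$}, arXiv:2610.14068.
\end{thebibliography}
\end{document}
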